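\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Characterizing 12-Representable Graphs via Forbidden Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $12$-representable if its vertices can be labeled by distinct integers, and listed with repetitions in a word, so that $x<y$ are adjacent exactly when every $y$ precedes every $x$. Jones, Kitaev, Pyatkin and Remmel classified the $12$-representable trees, and Takaoka extended the classification to bipartite graphs.

We show that an arbitrary graph is $12$-representable if and only if it is a comparability graph with no induced $C_6$, no edge-asteroid and no deadlock, the last being an obstruction built from induced houses. For chordal graphs we obtain an explicit list of forbidden induced subgraphs. The proof yields an $O(n^2)$ recognition algorithm for $12$-representable graphs and for simple-triangle graphs, where the previous bound was cubic in the worst case. We also prove that there are $2^{\Theta(n\log n)}$ minimal non-$12$-representable graphs on at most $n$ vertices, and that finding a shortest $12$-representant of an unlabeled graph is NP-hard.
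\end{abstract}

\maketitle

\section{Introduction}

The class of {\em $12$-representable} graphs was introduced by Jones, Kitaev, Pyatkin and Remmel \cite{JKPR} as a relative of the word-representable graphs. Let the vertices of $G=(V,E)$ be labeled by distinct integers. A word $w$ over $V$ containing every letter {\em $12$-represents} $G$ if, for all $x<y$, we have $xy\in E$ exactly when every $y$ precedes every $x$ in $w$. For example, $3412$ represents the $4$-cycle with edges $13,14,23,24$. An unlabeled graph is $12$-representable if one of its labelings has such a word. For patterns of length at least $3$, the analogous definition gives the class of all graphs \cite{JKPR,Kit}.

The main theorem of \cite{JKPR} says that a tree is $12$-representable if and only if it is a double caterpillar, that is, it does not contain the spider with three legs of length $3$. The classification of all $12$-representable graphs was left open there. Chen and Kitaev \cite{CK} treated square grid graphs. Takaoka \cite{T22} identified the bipartite $12$-representable graphs with the bipartite complements of circular-arc graphs, whose obstructions are known from Trotter and Moore \cite{TM} and from Feder, Hell and Huang \cite{FHH}. He also proved that the $12$-representable graphs are the complements of the {\em simple-triangle graphs}, and asked for their forbidden induced subgraphs. Simple-triangle graphs were first recognized in polynomial time by Mertzios \cite{Mer}. The fastest algorithm we know of \cite{T20} tests $12$-representability in time $O(n(\overline m+n))$, where $\overline m$ is the number of non-edges.

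Our main result, Theorem~\ref{main}, extends the classification by obstructions to all graphs. Apart from non-comparability graphs, the cycle $C_6$ and the edge-asteroids of \cite{FHH}, one more kind of obstruction occurs, which we call a {\em deadlock}. A deadlock requires an induced house, so it is absent from bipartite graphs and from chordal graphs. For chordal graphs we list the obstructions explicitly, and the theorem on trees is a special case.

Both \cite{Mer} and \cite{T20} reduce recognition to $2$-satisfiability, so a criterion in terms of cycles of implications is implicit in those papers. The formula of \cite{T20} can have cubically many clauses. What we add is structure: once edge-asteroids and $C_6$ are excluded, each remaining constraint sits on a house, and the constraints with a given roof essentially form a complete bipartite graph. This leads to a recognition algorithm running in time $O(n^2)$.

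We do not list the minimal forbidden induced subgraphs in the general case. We show instead that no list of the classical kind, with finitely many one-parameter families, can exist. Indeed, every co-interval graph is an induced subgraph of a minimal obstruction of linear size. The same construction shows that finding a shortest $12$-representant of an unlabeled graph is NP-hard. Unless $\mathrm P=\mathrm{NP}$, this answers a question of Takaoka \cite{T24} in the negative.

Section~\ref{prelim} collects the known results that we use. Section~\ref{remote} defines the obstructions and studies them, and Section~\ref{char} proves the characterization. Chordal graphs are treated in Section~\ref{chordal} and recognition in Section~\ref{recognition}. Sections~\ref{minimal} and~\ref{shortest} deal with minimal obstructions and shortest words.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple. For a vertex set $S$, we let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. Edges are regarded as vertex sets. Two edges are {\em remote} if they are disjoint and no edge joins them. A vertex is {\em complete} to $S$ if it is adjacent to all of $S$. A set is {\em anticonnected} if it induces a connected subgraph of the complement. A labeling is {\em valid} if some word $12$-represents the labeled graph. For sets of labels, $S<T$ means that $s<t$ for all $s\in S$ and $t\in T$.

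\begin{lemma}[\cite{JKPR}]\label{basic}
In a valid labeling,
\begin{enumerate}
\item[(a)] no induced path $xyz$ has $x<y<z$; hence a vertex complete to an anticonnected set $S$ is smaller than all of $S$ or larger than all of $S$;
\item[(b)] any remote edges $e,f$ satisfy $e<f$ or $f<e$.
\end{enumerate}
The reverse of a valid labeling is valid, and a valid labeling has a representant in which each letter occurs twice. The class of $12$-representable graphs is hereditary, consists of comparability graphs, and does not contain $C_6$.
\end{lemma}

We regard a transitive orientation as a strict partial order $\prec$. The next statement is the comparability invariance of linear-interval orders \cite{COS}, translated by \cite{T22}; see also \cite{T18}.

\begin{lemma}[\cite{COS,T22}]\label{invariance}
If $G$ is $12$-representable and $\prec$ is any transitive orientation of $G$, then $G$ has a valid labeling in which $x\prec y$ implies $x<y$.
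\end{lemma}

Words will be produced from intervals, as in \cite{JKPR,T22}.

\begin{observation}\label{word}
Suppose that the vertices of a labeled graph are given numbers $l(x)<r(x)$ so that vertices $x<y$ are adjacent if and only if $r(x)\le l(y)$. Then the labeling is valid.
\end{observation}

Indeed, list the numbers $l(x)$ and $r(x)$ in decreasing order, with $l$'s before $r$'s in case of a tie, and replace each number by its vertex.

Finally, we recall Gallai's decomposition of a graph $H$. An {\em arc} is an ordered pair of adjacent vertices. The {\em implication classes} of $H$ are the classes of the equivalence on arcs generated by $(X,Y)\sim(X',Y)$ and $(Y,X)\sim(Y,X')$ for non-adjacent $X,X'$. A {\em module} is a non-empty vertex set $M$ such that each vertex outside $M$ is adjacent to all or none of $M$. It is {\em strong} if every module meeting it contains it or is contained in it. The strong modules form a tree under inclusion. An arc {\em belongs} to the smallest strong module containing both its ends. Such a module is {\em prime} if it is anticonnected, and {\em series} otherwise. We write $A^{-1}$ for the reverse of a set $A$ of ordered pairs.

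\begin{theorem}[Gallai \cite{Gal}]\label{gallai}
The children of a series module $M$ are the components of the complement of $H[M]$. The arcs belonging to $M$ form the implication classes $K\times K'$, where $K,K'$ are distinct children. The arcs belonging to a prime module form $A\cup A^{-1}$ for a single implication class $A$.

The graph $H$ is a comparability graph if and only if no implication class equals its reverse. In this case, choosing one of the two classes at each prime module, and a linear order of the children of each series module, always gives a transitive orientation of $H$.
\end{theorem}

\section{Remote pairs of edges}\label{remote}

A {\em remote pair} is an ordered pair $(e,f)$ of remote edges of $G$. A {\em slide} replaces one of the two edges by an edge sharing a vertex with it, so that the pair stays remote. A {\em class} is an equivalence class of remote pairs under slides.

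\begin{definition}
An {\em edge-asteroid} is a cyclic sequence of edges $e_0,\ldots,e_{2k}$, not necessarily distinct and with $k\ge1$, such that $e_{i-1}$ and $e_{i+1}$ lie in one component of $G-N[e_i]$ for every $i$. If $k=1$, it is an {\em asteroidal triple of edges}.
\end{definition}

Up to indexing and the repetition of edges, this is the notion used for bipartite graphs in \cite{FHH}.

\begin{observation}\label{asteroid}
A graph has an edge-asteroid if and only if some class equals its reverse.
\end{observation}

Indeed, in an edge-asteroid the class of $(e_i,e_{i+1})$ is the reverse of that of $(e_{i-1},e_i)$, and the length is odd. Conversely, group the slides leading from a pair to its reverse into $2k$ runs, possibly empty, which alternately move the first and the second edge. This gives pairs $(e_0,e_1),(e_2,e_1),(e_2,e_3),\ldots,(e_{2k},e_{2k+1})=(e_1,e_0)$, and $e_0,\ldots,e_{2k}$ is an edge-asteroid.

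Now fix a transitive orientation $\prec$ of $G$. In this section and in the proof of Theorem~\ref{main}, an edge written as $xx'$ has $x\prec x'$. By transitivity, $xx'$ and $yy'$ are remote if and only if $x\not\prec y'$ and $y\not\prec x'$.

\begin{definition}\label{clashdef}
A pair $(A,B)$ of classes, possibly equal, {\em clashes at} a vertex $v$ if there are remote pairs $(uv,cc')\in A$ and $(a'a,vw)\in B$ with
$$u\prec a,\qquad c\prec a,\qquad c\prec w.$$
Classes $A,B$ are {\em incompatible} if $(A,B)$ or $(B,A)$ clashes at some vertex. A {\em deadlock} is a cyclic sequence of classes $A_1,\ldots,A_t$ that contains some class together with its reverse, and in which $A_i$ and $A_{i+1}^{-1}$ are incompatible for every $i$.
\end{definition}

In a clash, $u,w,c,a$ induce a $4$-cycle, on which the neighbors of $v$ are exactly $u$ and $w$. Thus these five vertices induce a {\em house} with roof $v$.

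For the rest of this section, $G$ has no induced $C_6$. We use a construction of Felsner, Habib and M\"ohring \cite{FHM}, which goes back to Cogis \cite{Cog}. Put
$$x^-=\{z: z\prec x\},\qquad x^+=\bigcap_{y\succ x}y^-,\qquad Q=\{x^-,x^+:x\in V\},$$
where an empty intersection is $V$. Then $x^-\subseteq x^+$ and $x\in x^+\setminus x^-$, and $x\prec y$ if and only if $x^+\subseteq y^-$. Every $X\in Q$ is an intersection of sets of the form $y^-$. Hence $x\in X$ implies $x^+\subseteq X$, while $x\notin X$ implies that some $y$ satisfies $X\subseteq y^-$ and $x\not\prec y$.

Write $X\parallel Y$ if neither set contains the other, and let $H$ be the graph on $Q$ with adjacency relation $\parallel$. An edge $xx'$ of $G$ {\em passes through} $X\in Q$ if $x^+\subseteq X\subseteq (x')^-$. A remote pair $(e,f)$ {\em witnesses} $(X,Y)$ if $e$ passes through $X$ and $f$ passes through $Y$.

\begin{lemma}\label{bijection}
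A pair $(X,Y)$ has a witness if and only if $X\parallel Y$. All its witnesses lie in one class, denoted $[X,Y]$. This gives a bijection, commuting with reversal, between the implication classes of $H$ and the classes of $G$.
\end{lemma}

\begin{proof}
If $(xx',yy')$ witnesses $(X,Y)$, then $x\in X\setminus Y$ and $y\in Y\setminus X$. Conversely, given $x\in X\setminus Y$ and $y\in Y\setminus X$, choose $x',y'$ with $X\subseteq(x')^-$, $y\not\prec x'$, $Y\subseteq(y')^-$ and $x\not\prec y'$. Then $(xx',yy')$ is a witness.

Let $(xx',yy')$ and $(zz',tt')$ both witness $(X,Y)$. Then so does $(xz',ty')$. If $y\not\prec z'$, we can slide from $(xx',yy')$ to $(xz',ty')$ through $(xz',yy')$. If $t\not\prec x'$, we can slide through $(xx',ty')$. Otherwise $x,x',t,y',y,z'$ is a closed walk of length $6$ whose opposite edges are remote. Such a walk is an induced $C_6$, which is excluded. In the same way, $(xz',ty')$ is in the class of $(zz',tt')$. So $[X,Y]$ is well defined.

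Suppose that $X\subseteq X'$ and that both are adjacent to $Y$ in $H$. Take $x\in X\setminus Y$ and $y\in Y\setminus X'$, and construct a witness of $(X',Y)$ from them as above. It also witnesses $(X,Y)$. Hence $[X,Y]$ depends only on the implication class of $(X,Y)$. Every class arises, since a remote pair $(xx',yy')$ witnesses $(x^+,y^+)$.

It remains to prove injectivity. If $(xx',yy')$ witnesses $(X,Y)$, then $(X,Y)\sim(x^+,Y)\sim(x^+,y^+)$. So all arcs witnessed by one remote pair lie in one implication class. Suppose that $e$ and $e'$ share a vertex $v$ and are both remote from $yy'$. Each of $(e,yy')$ and $(e',yy')$ witnesses $(v^-,y^+)$ or $(v^+,y^+)$, and $v^-\subseteq v^+$. So a slide does not change the implication class.
\end{proof}

From now on we identify the classes of $G$ with the implication classes of $H$. A class {\em pulls $v$ down} if it equals $[v^-,X]$ for some $X\subseteq v^+$. It {\em pulls $v$ up} if it equals $[Y,v^+]$ for some $Y\supseteq v^-$. The next lemma splits a clash into a condition on $A$ and a condition on $B$.

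\begin{lemma}\label{product}
Let $A,B$ be classes with $B\ne A^{-1}$, and consider the statements
\begin{enumerate}
\item[(i)] $(A,B)$ clashes at $v$;
\item[(ii)] $A=[v^-,X]$ and $B=[Y,v^+]$ for some $X\subseteq Y$ in $Q$;
\item[(iii)] $A$ pulls $v$ down and $B$ pulls $v$ up.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. If also $A\ne B$, all three are equivalent.
\end{lemma}

\begin{proof}
Given (i), take $X=c^+$ and $Y=a^-$ to get (ii).

Assume (ii). If $X\parallel v^+$, then $A=[v^+,X]=[v^+,Y]=B^{-1}$. Also $v^+\subseteq X$ is impossible, since $X\parallel v^-$. So $X\subseteq v^+$. Similarly, $Y\parallel v^-$ would give $A=[v^-,Y]=B^{-1}$, and $Y\subseteq v^-$ is impossible. So $v^-\subseteq Y$, and (iii) holds.

To deduce (i), choose $c\in X\setminus v^-$ and $u\in v^-\setminus X$, and then $c'$ with $X\subseteq(c')^-$ and $u\not\prec c'$. The pair $(uv,cc')$ witnesses $(v^-,X)$. Next, choose $a'\in Y\setminus v^+$ and $w\succ v$ with $a'\not\prec w$. Since $v\notin Y$, there is $a$ with $Y\subseteq a^-$ and $v\not\prec a$. The pair $(a'a,vw)$ witnesses $(Y,v^+)$. Finally, $u,c\in Y\subseteq a^-$ and $c\in v^+\subseteq w^-$, as required.

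Now assume (iii) and $A\ne B$. Write $A=[v^-,X]$ and $B=[Y,v^+]$ with $X\subseteq v^+$ and $v^-\subseteq Y$. If $X\parallel Y$, then $A=[Y,X]=B$. If $Y\subseteq X$, then $Y\subseteq v^+$, which is false. So $X\subseteq Y$.
\end{proof}

\begin{lemma}\label{series}
Let $K,K',K''$ be children of a series module $M$ of $H$, with $K'\neq K$ and $K''\ne K$. If $K\times K'$ pulls $v$ down, then so does $K\times K''$. If $K'\times K$ pulls $v$ up, then so does $K''\times K$. The classes belonging to $M$ cannot pull the same vertex both down and up.
\end{lemma}

\begin{proof}
Suppose that $v^-\in K$, $X\in K'$ and $X\subseteq v^+$. The set $v^+$ is comparable with members of two different components of the complement of $H[M]$, so $v^+\notin M$. As $M$ is a module, $v^+$ is comparable with every $X''\in K''$. Since $X''\parallel v^-$, we must have $X''\subseteq v^+$. This proves the first claim, and the second follows by reversing all inclusions. For the last claim, a class belonging to $M$ can pull $v$ up only if $v^+\in M$.
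\end{proof}

\section{Characterization of $12$-representable graphs}\label{char}

Suppose that no class equals its reverse. A {\em selection} is a set of classes containing exactly one of $A,A^{-1}$ for each class $A$. It is {\em clash-free} if no pair of its members, equal or not, clashes. Regard each class $A$ as a literal with negation $A^{-1}$. An incompatible pair $A,B$ then gives the implications $A\Rightarrow B^{-1}$ and $B\Rightarrow A^{-1}$. A $2$-CNF formula is satisfiable if and only if no closed walk of its implications contains a literal and its negation \cite{APT}. Hence a clash-free selection exists if and only if there is no deadlock.

\begin{theorem}\label{main}
A graph $G$ is $12$-representable if and only if it is a comparability graph with no induced $C_6$, no edge-asteroid and no deadlock. The last condition may be tested in any one transitive orientation of $G$.
\end{theorem}

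\begin{proof}
{\bf Necessity.} By Lemma~\ref{basic}, $G$ is a comparability graph with no induced $C_6$. Let $\prec$ be any transitive orientation, and take a valid labeling as in Lemma~\ref{invariance}. Each remote pair $(e,f)$ has $e<f$ or $f<e$. A slide preserves which of these holds, because the old and the new edge share a vertex. So no class equals its reverse, and there is no edge-asteroid. Select the classes with $e<f$. A clash between selected classes would give $v<c<a<v$. So the selection is clash-free, and there is no deadlock.

\medskip\noindent
{\bf Sufficiency.} Fix a transitive orientation $\prec$ without a deadlock, and a clash-free selection $\mathcal S$. We first replace $\mathcal S$ by a clash-free selection that orients $H$ transitively.

At each prime module, keep the class chosen by $\mathcal S$. On the children of a series module, $\mathcal S$ defines a tournament. Replace it by any linear order in which the source of the tournament, if there is one, comes first, and the sink, if there is one, comes last. By Theorem~\ref{gallai}, the new selection is a transitive orientation $F$ of $H$.

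If a class of $F$ pulls $v$ down, then some class of $\mathcal S$ belonging to the same module pulls $v$ down. This is clear for prime modules. If the class is $K\times K'$, then $K$ is not last, so it is not a sink of the tournament. Thus some $K\times K''$ is in $\mathcal S$, and Lemma~\ref{series} applies. The same holds for pulling up, with sources in place of sinks.

Suppose that a pair $(A,B)$ of classes of $F$ clashes at $v$. By Lemma~\ref{product}, $A$ pulls $v$ down and $B$ pulls $v$ up. If they belong to the same module, it is prime by Lemma~\ref{series}, and then $A=B\in\mathcal S$, a contradiction. Otherwise $\mathcal S$ contains two classes, belonging to different modules, that pull $v$ down and up. They clash by Lemma~\ref{product}, again a contradiction. So $F$ is clash-free.

We now construct the labeling. Let $<_1$ be the union of strict inclusion with $F$, and let $<_2$ be the union of strict inclusion with $F^{-1}$. Each is a tournament on $Q$ and a union of two transitive relations, so each is a linear order. For $x,y\in V$, write
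$$y\to x\quad\text{if}\quad x^+\le_2y^-\ \text{ and }\ x\not\prec y.$$
In this case $x^+\not\subseteq y^-$, and therefore $(y^-,x^+)\in F$. We claim that the union of $\prec$ and $\to$ is acyclic. If not, take a closed walk
$$y_1\to x_1\preceq y_2\to x_2\preceq\cdots\preceq y_t\to x_t\preceq y_1$$
with $t$ minimum. Since $x_1\not\prec y_1$ and $x_1^-<_2x_1^+\le_2 y_1^-$, we have $t\ge2$.

Suppose that $t\ge3$. We may assume that $x_1^+$ is $<_2$-smallest among the $x_i^+$. Then $x_1^+\le_2y_3^-$, so $x_1\prec y_3$ or $y_3\to x_1$. In the first case we can omit $y_2\to x_2$. In the second, $y_3\to x_1\preceq y_2\to x_2\preceq y_3$ is a closed walk. Both contradict minimality.

Thus $t=2$. If both relations $\preceq$ are strict, then
$$y_1^-<_1x_1^+\le_1y_2^-<_1x_2^+\le_1y_1^-.$$
If both are equalities, then $x_1^+\le_2x_2^-<_2x_2^+\le_2x_1^-<_2x_1^+$. Neither is possible, so the walk has the form $a\to v\to c\prec a$. Now $(v^-,c^+)$ and $(a^-,v^+)$ are in $F$, and $c^+\subseteq a^-$. By Lemma~\ref{product} their classes clash. This contradiction proves the claim.

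Label $V$ by a linear order containing $\prec$ and $\to$, and let $x<y$. Neither $y\prec x$ nor $y\to x$ holds, so $x$ and $y$ are adjacent if and only if $x^+\le_2y^-$. Observation~\ref{word} applies, with $l(x)$ and $r(x)$ the positions of $x^-$ and $x^+$ in $<_2$.
\end{proof}

\begin{corollary}\label{house}
A graph with no induced house is $12$-representable if and only if it is a comparability graph with no induced $C_6$ and no edge-asteroid.
\end{corollary}

For bipartite graphs this is the result of \cite{T22} and \cite{FHH}. In general deadlocks cannot be ignored; an example in \cite{T18} shows the same phenomenon as the following one. Take paths $v_1\ldots v_7$ and $v_1'\ldots v_7'$ sharing only $v_4=v_4'$, and join $v_i$ to $v_j'$ for all $i,j\ne4$. Orient both paths alternately, with $v_4$ a sink of the first and a source of the second, and direct the other edges from the first path to the second. This orientation is transitive. Since $v_4$ is a cut vertex of the complement, every remote pair and every induced $C_6$ lies within one path. So there is no induced $C_6$ and no edge-asteroid. However, $(v_1v_2,v_4v_5)$ and $(v_3v_4,v_6v_7)$ are in one class. A valid labeling would therefore put $v_4$ between $v_1$ and $v_7$, and likewise between $v_1'$ and $v_7'$. This is impossible, because by Lemma~\ref{basic}(a) one of $\{v_1,v_7\}$ and $\{v_1',v_7'\}$ precedes the other.

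\section{Chordal graphs}\label{chordal}

An {\em asteroidal triple} consists of three vertices, any two of which lie in one component after the closed neighborhood of the third is deleted. Lekkerkerker and Boland \cite{LB} proved that a chordal graph is an interval graph if and only if it has no asteroidal triple. They also found the minimal chordal non-interval graphs, which we call {\em LB graphs}. Each consists of an induced path $x_1v_1\ldots v_kx_2$ and the following further vertices and edges.
\begin{itemize}
\item The {\em long claw}: $k=3$, and there is a path $v_2ux_3$.
\item The {\em umbrella}: $k=3$, a vertex $u$ is adjacent to the whole path, and $x_3$ is adjacent to $v_2$.
\item The {\em net} $N_k$, $k\ge2$: a vertex $u$ is adjacent to $v_1,\ldots,v_k$ and $x_3$.
\item The {\em tent} $T_k$, $k\ge1$: there is a triangle $u_1u_2x_3$, and $u_i$ is adjacent to $v_1,\ldots,v_k$ and $x_i$ for $i=1,2$.
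\end{itemize}
The {\em terminals} $x_1,x_2,x_3$ of an LB graph $L$ are exactly its simplicial vertices, that is, the vertices whose neighborhoods are cliques. The graph $L-N[x_i]$ is connected, contains the other two terminals, and contains a neighbor of each vertex of $N(x_i)$.

\begin{definition}
An {\em extension} of an LB graph $L$ is obtained by adding pairwise non-adjacent vertices $y_1,y_2,y_3$, where $y_i$ is adjacent to $x_i$ and to an arbitrary subset of $N_L(x_i)$. The following extensions are {\em admissible}:
\begin{enumerate}
\item all extensions of the long claw, and of $N_k$ with $k$ odd;
\item the extensions of the umbrella in which each of $y_1,y_2$ that is adjacent to some $v_j$ is also adjacent to $u$;
\item the extensions of $T_k$ with $k$ even in which $y_3$ has degree at least $2$ and, for $i=1,2$, if $y_i$ is adjacent to some $v_j$ then it is adjacent to $u_i$.
\end{enumerate}
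\end{definition}

\begin{lemma}\label{triple}
A chordal graph $G$ has an asteroidal triple of edges if and only if it contains an induced extension of an LB graph.
\end{lemma}

\begin{proof}
In an extension, the edges $x_iy_i$ form an asteroidal triple. For the converse, note that if $S$ is connected and $K$ is a component of $G-N[S]$, then $N(K)$ is a clique. Otherwise shortest paths through $S$ and through $K$ between two non-adjacent vertices of $N(K)$ would form an induced cycle of length at least $4$.

Let $e_1,e_2,e_3$ be an asteroidal triple of edges, and let $K_i$ be the component of $G-N[e_i]$ containing the other two. Each vertex of the clique $N(K_i)$ has a neighbor in $e_i$. As there is no induced $C_4$, one end $a_i$ of $e_i$ is complete to $N(K_i)$. Call the other end $b_i$. For $\{i,j,k\}=\{1,2,3\}$, choose an induced path from $a_j$ to $a_k$ in $K_i$, and let $W$ be the set of vertices of the three paths. An induced path from $a_k$ to $a_j$ starts in $K_j$, and goes to $a_j$ right after it first meets $N(K_j)$. So $W\subseteq N[K_j]\cup\{a_j\}$ for each $j$. Hence, in the subgraph $G'$ induced by $W\cup\{b_1,b_2,b_3\}$, we have $N[b_j]\subseteq N[a_j]$.

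The vertices $a_1,a_2,a_3$ form an asteroidal triple in $G[W]$. So $G[W]$ contains an induced LB graph $L$, with terminals $x_1,x_2,x_3$. Let $C_i$ be the component of $G'-N[x_i]$ containing $L-N[x_i]$. We claim that $x_i$ has a neighbor $y_i$ in $G'$ outside $N(C_i)$. If $x_i=a_j$, take $b_j$. Otherwise $x_i$ is an inner vertex of one of the three paths. It then has two non-adjacent neighbors, and at most one of them is in the clique $N(C_i)$.

Since $N_L(x_i)\subseteq N(C_i)$, the vertex $y_i$ is not in $L$, and its neighbors in $L$ lie in $N[x_i]$. For $j\ne i$, the vertex $y_j$ is adjacent to $x_j\in C_i$ and not to $x_i\in C_j$, so $y_j\in C_i$. Hence $y_1,y_2,y_3$ are distinct and pairwise non-adjacent.
\end{proof}

\begin{lemma}\label{admissible}
An extension of an LB graph is a comparability graph if and only if it is admissible.
\end{lemma}

\begin{proof}
In a transitive orientation, if a vertex is complete to an anticonnected set, then the edges joining them all leave the vertex or all enter it. So the path $x_1v_1\ldots v_kx_2$ alternates. Up to reversal, the rule forces the following.
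\begin{itemize}
\item In the long claw, every vertex is a source or a sink.
\item In the umbrella, $u$ is a source. Hence $x_3\prec v_2$, and then $v_1,v_3\prec v_2$.
\item In $N_k$, $u$ is a source. Hence $x_1\prec v_1$ and $x_2\prec v_k$, so $k$ is odd.
\item In $T_k$, $u_1$ is a source and $u_2$ is a sink. Hence $v_1\prec x_1$ and $x_2\prec v_k$, so $k$ is even.
\end{itemize}
With these parities the resulting orientations are transitive. A further vertex adjacent to the middle of a $3$-element chain must be adjacent to one of its ends. Applying this to $u\prec v_j\prec v_2$ for $j=1,3$ in the umbrella, and to $u_1\prec z\prec u_2$ for $z=v_1,v_k,x_3$ in the tent, gives the remaining conditions of admissibility.

Conversely, let the extension be admissible, and orient $L$ as above. If $N[y_i]=N[x_i]$, let $y_i$ copy the orientation at $x_i$. If $y_i$ has degree $1$, then $x_i$ is a source or a sink of $L$, and we keep it so. Otherwise $L$ is the umbrella or a tent, and the neighbors of $y_i$ are $x_i$ and one vertex $u^*\in\{u,u_1,u_2\}$. For $i=1,2$, one of $x_i,u^*$ is a source and the other a sink, and we place $y_i$ between them. For $i=3$, we make $y_3$ a sink if $u^*=u_1$, and a source if $u^*=u_2$. Each addition preserves transitivity. They do not interfere, since a common neighbor of two of the $y_i$ is one of $u,u_1,u_2$, which remain sources or sinks.
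\end{proof}

\begin{theorem}\label{chordalthm}
For a chordal graph $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is $12$-representable;
\item $G$ is a comparability graph with no asteroidal triple of edges;
\item $G$ is a comparability graph with no induced admissible extension.
\end{enumerate}
Moreover, every admissible extension is a minimal non-$12$-representable graph.
\end{theorem}

\begin{proof}
Lemmas~\ref{triple} and~\ref{admissible} show that (2) and (3) are equivalent, and (1) implies (2) by Theorem~\ref{main}. Assume (2). Let $G^*$ be the graph on $E(G)$ in which two edges are adjacent when they are not remote. Cameron \cite{Cam} proved that $G^*$ is chordal whenever $G$ is. An asteroidal triple of $G^*$ would be an asteroidal triple of edges of $G$, so $G^*$ is an interval graph. In an interval model, remote edges have disjoint intervals, and a slide does not change which of the two is on the left. By Observation~\ref{asteroid}, $G$ has no edge-asteroid. Now Corollary~\ref{house} gives (1).

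For minimality, it suffices to show that an extension $\widehat L$ of $L$ has no extension $\widehat M$ of an LB graph $M$ as a proper induced subgraph. Suppose that $\widehat M$ is an induced subgraph of $\widehat L$. If an added vertex $y_i$ of $\widehat L$ lies in $M$, it is simplicial, and so it is a terminal of $M$. The vertex $z$ of $\widehat M$ added at this terminal lies in $L$, and has the same closed neighborhood in $\widehat M$ as $y_i$. Exchanging the roles of $y_i$ and $z$ in each such case, we may assume that $M\subseteq L$. Then $M=L$, and $\widehat M=\widehat L$ by counting vertices.
\end{proof}

Together with Gallai's list of minimal non-comparability graphs \cite{Gal}, this describes the $12$-representable chordal graphs by explicit forbidden induced subgraphs. The only admissible extension that is a tree is the spider with three legs of length $3$, so we recover the classification of trees in \cite{JKPR}.

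\section{Recognition of $12$-representable graphs}\label{recognition}

We use three known algorithms. McConnell and Spinrad \cite{MS} compute in linear time the tree of strong modules of a graph, and an acyclic orientation that is transitive whenever the graph is a comparability graph. Ma and Spinrad \cite{MaS} cover the edges of a bipartite graph on $n$ vertices by two chain graphs, or report that this is impossible, in time $O(n^2)$. Here a {\em chain graph} is a bipartite graph in which the neighborhoods on one side are nested. Finally, a $2$-CNF formula can be solved in linear time \cite{APT}.

\begin{theorem}\label{algorithm}
Given a graph on $n$ vertices, one can decide in time $O(n^2)$ whether it is $12$-representable and, if so, find a valid labeling and a $12$-representant. Consequently, simple-triangle graphs can be recognized in time $O(n^2)$.
\end{theorem}

\begin{proof}
Compute the orientation $\prec$ of \cite{MS}. Apply \cite{MaS} to the bipartite graph, on two copies of $V$, of the relation $\not\prec$. A cover by two chain graphs amounts to points $r(x),l(x)\in\mathbb R^2$ such that $x\prec y$ if and only if $r(x)<l(y)$ in both coordinates. If $G$ is $12$-representable, such points exist by Lemma~\ref{invariance}. Indeed, take the label of $x$ as the first coordinate of both points, and minus the position of the first, respectively last, occurrence of $x$ as the second. So we reject if there is no cover.

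Each $X\in Q$ has the form $\{z:r(z)<q_X\}$. Here $q_X=l(x)$ for $X=x^-$, and $q_X$ is the coordinatewise minimum of the $l(y)$ with $y\succ x$ for $X=x^+$. Let $p_X$ be the coordinatewise maximum of $r$ on $X$. Empty minima and maxima are $+\infty$ and $-\infty$. Each of these points is found in time $O(n)$, and
$$X\subseteq Y\quad\text{if and only if}\quad p_X\le p_Y,$$
because $p_Y<q_Y$. So inclusions can be tested in constant time. In particular, we check that $x\prec y$ implies $x^-\subseteq y^-$, and reject if $\prec$ is not transitive.

Now $G$ has no induced $C_6$. Otherwise there would be $x_1,x_2,x_3,y_1,y_2,y_3$ with $x_i\prec y_j$ exactly when $i\ne j$. Two of the inequalities $r(x_i)<l(y_i)$ would fail in the same coordinate, giving $r(x_i)\ge l(y_i)>r(x_j)\ge l(y_j)>r(x_i)$ in that coordinate. Also $Q$ has dimension at most $2$, so $H$ is a comparability graph and no class equals its reverse. From the strong modules and one transitive orientation of $H$, Theorem~\ref{gallai} gives a table of all the classes $[X,Y]$ in time $O(n^2)$.

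For each $v$, list the set $D_v$ of classes pulling $v$ down and the set $U_v$ of classes pulling $v$ up. Each has at most $2n$ members. We claim that $I_v=D_v\cap U_v$ has at most two. Let $A\in I_v$ belong to the module $M$. Then $v^-,v^+\in M$, and $M$ is prime by Lemma~\ref{series}. Write $A=[v^-,X]$ with $X\subseteq v^+$. The vertex $X$ of $H$ lies outside the child of $M$ containing $v^-$, and is adjacent to $v^-$ but not to $v^+$. So $v^+$ is in a different child from $v^-$. Thus $M$ is the smallest strong module containing $v^-$ and $v^+$, which proves the claim.

By Lemma~\ref{product}, a selection is clash-free if and only if, for each $v$,
\begin{enumerate}
\item it contains no two distinct classes $A\in D_v$ and $B\in U_v$;
\item it contains no $A\in I_v$ such that $[v^-,X]=A=[Y,v^+]$ for some $X\subseteq Y$.
\end{enumerate}
For given $v$ and $A$, the condition in (2) is tested in time $O(n)$. We scan $Q$ in the lexicographic order of the points $p_X$, and keep the least second coordinate among the sets $X$ seen so far with $[v^-,X]=A$. In (1), the pairs involving a member of $I_v$ give $O(n)$ clauses. For the other pairs, take a new variable $z_v$, with the implications $A\Rightarrow z_v$ for $A\in D_v\setminus I_v$ and $B\Rightarrow\overline z_v$ for $B\in U_v\setminus I_v$.

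We obtain a $2$-CNF formula of size $O(n^2)$. If it is unsatisfiable, we reject by Theorem~\ref{main}. Otherwise we have a clash-free selection. The proof of Theorem~\ref{main} turns it into a word by finding the sources and sinks of the tournaments, forming $<_2$ and $\to$, and sorting topologically. All of this takes time $O(n^2)$. The last statement follows by complementation \cite{T22}.
\end{proof}

\section{Minimal non-$12$-representable graphs}\label{minimal}

We now encode arbitrary $2$-CNF formulas by graphs. Take variables $z_1,\ldots,z_k$, and say that the literals $z_i,\overline z_i$ have {\em level} $i$. Partially order the literals and new symbols $o_0,\ldots,o_k$ by
$$o_0\sqsubset\{z_1,\overline z_1\}\sqsubset o_1\sqsubset\cdots\sqsubset\{z_k,\overline z_k\}\sqsubset o_k,$$
so that the only incomparable pairs are $z_i,\overline z_i$. Let $W$ be a finite family of pairs $x=(s(x),t(x))$ with $s(x)\sqsubset t(x)$, repetitions allowed. We require that $W$ contain $p_\lambda=(o_{i-1},\lambda)$ and $q_\lambda=(\lambda,o_i)$ for each $i$ and each literal $\lambda$ of level $i$. Let $V_i$ be the set of these four pairs.

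Put $x\prec y$ if $t(x)\sqsubseteq s(y)$. This is a strict partial order, and we let $G(W)$ be its comparability graph. The set $V_i$ induces two remote edges $e_\lambda=p_\lambda q_\lambda$ and $e_{\overline\lambda}$, and $V_i\prec V_j$ for $i<j$. A truth assignment {\em violates} $x$ if $s(x)$ is a false literal and $t(x)$ is a true literal.

Given an assignment, put $h(o_i)=3i$, and let $h$ equal $3i-2$ on the false literal of level $i$ and $3i-1$ on the true one. Define
$$\pi(x)=\begin{cases}h(s(x))+1/3&\text{if $s(x)$ is a false literal,}\\ h(t(x))-1/3&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{encoding}
\begin{enumerate}
\item[(a)] Given a valid labeling of $G(W)$ with $V_1<\cdots<V_k$, declare $\lambda$ true if $e_{\overline\lambda}<e_\lambda$. This assignment violates no vertex, and $x<p_{\overline\lambda}$ whenever $s(x)=\lambda$ is false.
\item[(b)] If an assignment violates no vertex, then every labeling in non-decreasing order of $\pi$ is valid.
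\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s(x)=\lambda$ be false. The edge $p_\lambda x$ is remote from $e_{\overline\lambda}$ and shares a vertex with $e_\lambda$. So $x<p_{\overline\lambda}$ by Lemma~\ref{basic}(b). Similarly, $q_{\overline\mu}<x$ if $t(x)=\mu$ is true. These cannot both hold, since $\lambda$ would have a smaller level than $\mu$.

(b) Obtain $h'$ from $h$ by exchanging the values of the two literals at each level, and put $l(x)=h'(s(x))$ and $r(x)=h'(t(x))$. Note that $h(s(x))<\pi(x)<h(t(x))$. So $x\prec y$ implies $\pi(x)<\pi(y)$, as well as $r(x)\le l(y)$. Suppose that $r(x)\le l(y)$ but $x\not\prec y$. Then $t(x)$ is a true literal, of level $i$ say, and $s(y)$ is its negation. As $x$ is not violated, $\pi(x)=3i-4/3>3i-5/3=\pi(y)$. Hence Observation~\ref{word} applies.
\end{proof}

Let $\varphi$ be a $2$-CNF formula in which each clause has two distinct variables. Encode a clause $\lambda\vee\mu$, where $\lambda$ has the smaller level, by the pair $(\lambda,\overline\mu)$. This pair is violated exactly when the clause is false. Let $G_\varphi$ be the graph formed by these pairs and the sets $V_i$. By Lemmas~\ref{invariance} and~\ref{encoding}, $G_\varphi$ is $12$-representable if and only if $\varphi$ is satisfiable.

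\begin{theorem}\label{wild}
Every co-interval graph on $m$ vertices is an induced subgraph of a minimal non-$12$-representable graph on at most $10m+16$ vertices. Up to isomorphism, there are $2^{\Theta(n\log n)}$ minimal non-$12$-representable graphs on at most $n$ vertices.
\end{theorem}

\begin{proof}
Let $J$ be the disjointness graph of $m$ intervals with distinct endpoints $1,\ldots,2m$. List $z_1,\ldots,z_{2m}$ as $y_1,\ldots,y_{2m}$, so that $y_{2j-1}$ and $y_{2j}$ are the variables indexed by the endpoints of the $j$th interval. Put $z=z_{2m+1}$, and let $\varphi$ consist of the $2m+4$ clauses
$$z\Rightarrow y_1\Rightarrow\cdots\Rightarrow y_{2m}\Rightarrow\overline z\Rightarrow z_{2m+2}\Rightarrow z_{2m+3}\Rightarrow z.$$
This formula is unsatisfiable. Deleting any clause leaves a path of implications, which is satisfied by making false an initial segment containing exactly one of $z,\overline z$, and making the rest true. So a minimal non-$12$-representable induced subgraph of $G_\varphi$ contains all the clause vertices. The clauses $y_{2j-1}\Rightarrow y_{2j}$ induce $J$, and $G_\varphi$ has $4(2m+3)+2m+4=10m+16$ vertices.

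There are $2^{\Omega(m\log m)}$ non-isomorphic interval graphs on $m$ vertices \cite{YP}, while a graph on at most $10m+16$ vertices has $2^{O(m)}$ induced subgraphs. This gives the lower bound. For the upper bound, a minimal obstruction on $j$ vertices is determined by a word of length $2(j-1)$ on $j-1$ letters and the neighborhood of one more vertex.
\end{proof}

\section{Shortest $12$-representants}\label{shortest}

A vertex $b$ of a labeled graph is {\em bad} if there is an edge $ac$ with $a<b<c$ such that $b$ is adjacent to neither end. Takaoka \cite{T24} proved that a shortest representant of a valid labeling has length $n$ plus the number of bad vertices. He asked whether this number can be minimized over all valid labelings in polynomial time.

\begin{theorem}\label{hard}
Given an unlabeled $12$-representable graph and an integer $\ell$, it is NP-complete to decide whether some labeling has a $12$-representant of length at most $\ell$.
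\end{theorem}

\begin{proof}
The problem is in NP by Lemma~\ref{basic}. We reduce from the vertex cover problem \cite{Karp}. Let $\Gamma$ be a graph on $\{2,\ldots,k-1\}$ whose smallest vertex cover has size $\tau$. Let $\varphi$ have the clauses $z_i\vee z_j$ for $ij\in E(\Gamma)$, together with $z_1\vee z_k$ and $\overline z_1\vee z_k$. The last two are encoded by $d=(z_1,\overline z_k)$ and $d'=(\overline z_1,\overline z_k)$. Put $R=|V(G_\varphi)|+1$. Form $G$ by adding $R$ copies of $b_i=(\overline z_i,o_k)$ for each $i\in V(\Gamma)$. We show that $G$ is $12$-representable, and that the least number $\beta$ of bad vertices in a valid labeling satisfies
$$R\tau\le\beta<R(\tau+1).$$
It follows that $\tau\le\kappa$ if and only if $G$ has a representant of length less than $|V(G)|+R(\kappa+1)$.

For the upper bound, let $S$ be a smallest vertex cover, and make $z_i$ true exactly for $i\in S\cup\{k\}$. No vertex is violated. For $i\notin S$, the value $\pi(b_i)=3k-1/3$ is the largest possible. So in Lemma~\ref{encoding}(b) we may give the copies of these $b_i$ the largest labels, in decreasing order of $i$. Every vertex after such a copy of $b_i$ is a copy of some $b_j$ with $j\le i$, and $N(b_j)\subseteq N(b_i)$. Hence these copies are not bad, and $\beta<R(\tau+1)$.

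For the lower bound, take any valid labeling. By Lemma~\ref{basic}(a), $V_i<V_j$ or $V_j<V_i$ whenever $i\ne j$. Reversal preserves badness, so assume that $V_1<V_k$. The vertex $q=q_{\overline z_k}$ is complete to the anticonnected set $V_1\cup\cdots\cup V_{k-1}\cup\{d\}$. So $V_i<V_k$ for all $i<k$. For $i<k$, the vertex $p_{\overline z_i}$ is complete to the anticonnected set $V_{i+1}\cup\cdots\cup V_k\cup\{b_i\}$, where $b_1$ stands for $d'$. So $V_1<\cdots<V_k$.

The assignment of Lemma~\ref{encoding}(a) satisfies $\varphi$, so at least $\tau$ of $z_2,\ldots,z_{k-1}$ are true. Let $z_i$ be one of them and let $b$ be a copy of $b_i$. By the same lemma, $b<p_{z_i}<q$. Every vertex of $V_1$ is adjacent to the non-adjacent vertices $b$ and $q$, and is smaller than $q$, so $V_1<b$. One of $d,d'$, say $d^*$, starts with a false literal, and is therefore smaller than a vertex of $V_1$. Thus $d^*<b<q$, where $d^*q$ is an edge and $b$ is adjacent to neither end. So $b$ is bad, and $\beta\ge R\tau$.
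\end{proof}

The graphs in the last two sections have unbounded clique number and contain induced houses. We leave open whether Theorem~\ref{hard} holds for bipartite graphs, and whether Corollary~\ref{house} can be turned into an explicit list like that of Theorem~\ref{chordalthm}.

\end{document}
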